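\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Qb{\overline{\mathbb Q}}
\def\Fb{\overline{\mathbb F}_p}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cX{\mathcal X}
\def\Lie{\operatorname{Lie}}
\def\FL#1{\lfloor #1\rfloor}
\def\ov{\overline}

\begin{document}

\title{Algebraic independence of $p$-adic Gamma values modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjectural $p$-adic forms of Yang's Ramanujan-type identities
involve products of the values $\Gamma_p(a/N)$. We study the
polynomial congruences among such products as $p$ varies. We prove
that balanced products, such as quotients of $p$-adic Beta values,
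satisfy only the standard relations on any set of primes of positive
density. In each residue class other than $\pm1$ modulo $N$, a
nonstandard congruence holds for $O(X^{1-2/\varphi(N)})$ primes
$p\le X$. Granting the Hodge conjecture for CM abelian varieties, the
result extends to the Frobenius periods of all CM abelian varieties.
The proof uses a correspondence of degree $p$ between the reductions
of two abelian varieties of large dimension.
\end{abstract}
\maketitle

\section{Introduction}

A classical congruence of Gauss states that
$$
 \binom{(p-1)/2}{(p-1)/4}\equiv 2a \pmod p
$$
when the prime $p$ equals $a^2+b^2$ with $a\equiv1\pmod 4$. The left
side is the reduction of a quotient of values of Morita's function
$\Gamma_p$. Such quotients are the $p$-adic counterparts of the
periods in the Chowla--Selberg formula \cite{Coleman,Ogus-CS}. Yang
\cite{Yang} proved Ramanujan-type identities on a Shimura curve whose
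sums are algebraic multiples of $\Gamma(3/4)^2/\Gamma(1/4)^2$ and
$\Gamma(2/3)^3/\Gamma(1/3)^3$. He found numerically that the same
series converge $p$-adically to similar expressions in $\Gamma_p$.
This paper is about the algebraic relations among constants of this
kind.

For the complex Gamma function the expected answer is the
Rohrlich--Lang conjecture: every relation comes from the functional
equations. It has recently been deduced from results announced in
\cite{OpenAI-periods}; see \cite{Wang,Xiang}. For $\Gamma_p$ there are
two questions. For a fixed prime one has the conjectures of Andr\'e
\cite{Andre} and of Ancona and Fr\u a\c til\u a \cite{AF}. When the
prime varies, Rosen's analogue of the period conjecture \cite{Rosen}
predicts that all relations among Frobenius coefficients are of
geometric origin. For results on individual sequences of residues,
see \cite{LZ}. We consider the second question. Here each residue
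class of primes has to be treated, because a relation might hold in
one class only.

Fix $N\ge3$ and let $\langle x\rangle$ denote the fractional part. For
$p\nmid N$ and $0<k<N$ we have
\begin{equation}\label{eq:gamma}
 \Gamma_p(\langle pk/N\rangle)\equiv\pm\,\FL{kp/N}!^{\,-1}\pmod p,
\end{equation}
so the result can be stated for factorials. Define functions on
$(\Z/N)^\times$ by $b_k(r)=\langle kr/N\rangle-1/2$. For
$\mathbf m=(m_k)\in\Z^{N-1}$ put
$$
 b_{\mathbf m}=\sum_k m_kb_k,\qquad
 F_{\mathbf m}(p)=\prod_k\FL{kp/N}!^{\,m_k}.
$$
The $b_k$ span the space of odd functions, which has dimension
$\varphi(N)/2$. Their linear relations are generated over $\Q$ by
those that come from the reflection and multiplication formulas
\cite{KO}. If $b_{\mathbf m}=0$, then $F_{\mathbf m}(p)$ is congruent
to one of finitely many algebraic numbers. These are the
\emph{standard relations}. We call $\mathbf m$ \emph{balanced} if
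$b_{\mathbf m}(1)=\sum_km_k(k/N-1/2)$ is zero.

\begin{Theorem}\label{thm:1}
Let $\mathbf m_1,\dots,\mathbf m_j$ be balanced, and suppose that
$b_{\mathbf m_1},\dots,b_{\mathbf m_j}$ are linearly independent. Let
$P$ be a nonzero polynomial with integer coefficients. Then the primes
$p$ with
\begin{equation}\label{eq:cong}
 P\bigl(F_{\mathbf m_1}(p),\dots,F_{\mathbf m_j}(p)\bigr)\equiv0\pmod p
\end{equation}
have density zero. Moreover, if the coefficients of $P$ are at most
$X$ in absolute value, then
$$
 \#\{p\le X:\ p\not\equiv\pm1 \ (\mathrm{mod}\ N),\
 \eqref{eq:cong}\text{ holds}\}=O\bigl(X^{1-2/\varphi(N)}\bigr).
$$
The implied constant depends only on $N$, the $\mathbf m_i$ and
$\deg P$.
\end{Theorem}

For $k+l<N$ the function $b_{k+l}-b_k-b_l$ takes the value $1/2$ at
$1$. The theorem therefore determines all homogeneous relations among
the binomial coefficients $\binom{\FL{kp/N}+\FL{lp/N}}{\FL{kp/N}}$.
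For example, for any rational number $c$, the congruence
$$
 \binom{2\FL{p/5}}{\FL{p/5}}\equiv
 c\binom{\FL{p/5}+\FL{2p/5}}{\FL{p/5}}\pmod p
$$
holds for $O(\sqrt X)$ primes $p\le X$ with $p\equiv\pm2\pmod5$.

For exact equalities among suitably normalized values, no balancing
condition is needed. Fix a root $p^{1/2N}$ and put
$G_p(x)=p^{x-1/2}\Gamma_p(\langle px\rangle)$. This is the crystalline
counterpart of $\Gamma(x)/\sqrt\pi$.

\begin{Corollary}\label{cor:exact}
Let $b_{k_1},\dots,b_{k_n}$ be a basis of the odd functions, so that
$n=\varphi(N)/2$. For every nonzero polynomial $P$ over $\Z$,
$$
 P\bigl(G_p(k_1/N),\dots,G_p(k_n/N)\bigr)\ne0
$$
for a set of primes of density one. The number of exceptions $p\le X$
with $p\not\equiv\pm1\pmod N$ is $O(X^{1-1/n})$.
\end{Corollary}

For a fundamental discriminant $d<0$, let $\chi_d$, $h_d$ and $w_d$ be
the character, the class number and the number of units. Put
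$$
 \Omega_{d,p}=\prod_{0<k<|d|}
 \Gamma_p(\langle pk/|d|\rangle)^{w_d\chi_d(k)/4h_d}.
$$
Up to algebraic factors, Yang's $p$-adic constants are powers of
$\Omega_{-3,p}$ and $\Omega_{-4,p}$.

\begin{Corollary}\label{cor:CS}
Let $d_1,\dots,d_j$ be distinct negative fundamental discriminants,
and let $e>0$ be divisible by all the $4h_{d_i}$. If $P$ is a nonzero
homogeneous polynomial over $\Z$, then the primes with
$P(\Omega_{d_1,p}^e,\dots,\Omega_{d_j,p}^e)\equiv0\pmod p$ have
density zero.
\end{Corollary}

\begin{Remark}\label{rem:open}
Two things are not proved here. We obtain no algebraic independence at
a fixed prime. Also, the balanced products account for only $n-1$ of
the $n$ expected independent residues. One further congruence,
involving an unbalanced product, is therefore not excluded. There
cannot be two: with the basis of Corollary~\ref{cor:exact}, the primes
at which two given coprime polynomials both vanish at
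$(\FL{k_ip/N}!)_i$ modulo $p$ have density zero.
\end{Remark}

Theorem~\ref{thm:1} is the cyclotomic case of Theorem~\ref{thm:2},
which concerns any Galois CM field, say of degree $2n$. The Frobenius
isogeny of an abelian variety with CM by this field has degree $p^n$,
which is too large for our purpose. We show that $n-1$ independent
Frobenius periods already occur in the differential of a
correspondence of degree $O(p)$. This makes an interpolation matrix of
order $T$ lose half of its rank modulo all relevant primes up to about
$T^n$. An arithmetic B\'ezout inequality allows only $O(T^{n-1})$ such
primes on a hypersurface.

Several of the ingredients are borrowed. Isogenies that change a CM
type at two neighbouring embeddings occur in the study of Goren--Oort
strata \cite{TX}. Interpolation determinants are due to Laurent
\cite{Laurent}. The use of many primes in place of an analytic
estimate goes back to the Chudnovskys \cite{CC}; see also
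\cite{Bost}. Our zero estimate follows Philippon \cite{Philippon} and
Nakamaye \cite{Nakamaye}.

Section~\ref{sec:periods} introduces the Frobenius periods and the
correspondence, and ends with Theorem~\ref{thm:2}. That theorem is
proved in Section~\ref{sec:proof2}. In Section~\ref{sec:proof1} we
compute the periods of Fermat curves and deduce the statements above.

\section{Frobenius periods of CM abelian varieties}\label{sec:periods}

\subsection{Notation}
Fix $\Qb\subset\mathbb C$. For each $p$ fix an embedding of $\Qb$ in
$\Qb_p$ and a corresponding Frobenius element
$\sigma_p\in\operatorname{Gal}(\Qb/\Q)$. Let $v$ be the valuation with
$v(p)=1$. All statements about $p$ are meant for large $p$.

A sequence $(z_p)$ with $z_p$ in $\Qb_p^\times$ or $\Fb^\times$ is
\emph{finite-valued} if its terms are images of elements of one finite
subset of $\Qb^\times$. We write $z\doteq z'$ if $z/z'$ is
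finite-valued. A root of a finite-valued sequence is finite-valued.
Hence the classes for $\doteq$ form a $\Q$-vector space, which we write
multiplicatively.

Let $K\subset\Qb$ be a CM field of degree $2n$, Galois over $\Q$ with
group $G$. Write $-1\in G$ for complex conjugation. Let $\cX$ be the
space of odd functions $G\to\Q$. Let $\delta\in\cX$ be the function
with $\delta(\pm1)=\pm1$ that vanishes elsewhere.

For an abelian variety $A$, let $V(A)$ be its first de Rham homology.
By a \emph{$K$-variety} we mean an abelian variety $A/\Qb$ of dimension
$n$ with the following data:
\begin{itemize}
\item an action $\iota$ of $\cO_K$;
\item a globally generated ample line bundle $\cL$, whose polarization
$\lambda$ induces complex conjugation on $K$;
\item a basis $(e_t)_{t\in G}$ of $V(A)$ with $\iota(a)e_t=t(a)e_t$.
\end{itemize}
Its \emph{type} is the function $\varepsilon_A:G\to\{0,1\}$ that equals
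$1$ when $e_t$ has nonzero image in $\Lie A$. Every function with
$\varepsilon(t)+\varepsilon(-t)=1$ occurs. Two $K$-varieties are
$K$-linearly isogenous exactly when they have the same type. For
$s\in G$, the twist $A(s)$ is $A$ with the action $\iota\circ s$. In
$A(s)$ the vector $e_t$ has index $ts$.

Let $\ov A$ be the reduction of $A$ over $\Fb$. Its crystalline
homology $D(\ov A)$ is free over the Witt ring of $\Fb$, with basis
$(e_t)$. Put $g=\sigma_p|_K$. The conjugate $A^{\sigma_p}$ runs through
a finite set and reduces to $\ov A^{(p)}$. In it, $\sigma_pe_t$ has
index $gt$. The Frobenius isogeny $F$ therefore satisfies
\begin{equation}\label{eq:frob}
 Fe_{gt}=\gamma_t(A)\,\sigma_pe_t,\qquad
 v(\gamma_t(A))=\varepsilon_A(t).
\end{equation}
The valuation is as stated because $F$ divides $p$ and its image modulo
$p$ is the Hodge subspace. We call the $\gamma_t(A)$ the
\emph{Frobenius periods} of $A$. On the dual basis $(\omega_t)$, the
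semilinear crystalline Frobenius acts by
$\omega_t\mapsto\gamma_t(A)\omega_{gt}$.

\subsection{Period symbols}
Define $x_{A,t}\in\cX$ by $x_{A,t}(r)=\varepsilon_A(rt)-1/2$. These
functions span $\cX$, as one sees by changing a type at one pair of
conjugate embeddings. The next lemma is the crystalline form of
Shimura's monomial relations; compare \cite{Ogus-CS}.

\begin{Lemma}\label{lem:symbol}
There is a unique $\Q$-linear map $\Omega$ from $\cX$ to classes of
sequences such that $\Omega(x_{A,t})\doteq\gamma_t(A)/\sqrt p$ for all
$A$ and $t$. It satisfies $v(\Omega(x))=x(1)$.
\end{Lemma}

\begin{proof}
We have $x_{A,-t}=-x_{A,t}$. So it suffices to show that
$\sum_{i=1}^{2w}x_{A_i,t_i}=0$ implies
$\prod_i\gamma_{t_i}(A_i)\doteq p^w$. After twisting, we may assume
that every $t_i$ is $1$. Then $\sum_i\varepsilon_{A_i}=w$, so the
summand $\bigotimes_KH^1(A_i,\Q)$ of $H^{2w}(\prod A_i,\Q)$ consists of
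Hodge classes. By Deligne \cite{Deligne}, a nonzero class in this
$K$-line has de Rham component
$$
 \sum_{t\in G}c_t\,\omega_{1,t}\wedge\dots\wedge\omega_{2w,t},
 \qquad c_t\in\Qb^\times.
$$
For almost all $p$, crystalline Frobenius multiplies the de Rham
component of a Hodge class of degree $2w$ on an abelian variety by
$p^w$ \cite{Ogus,Blasius}. Thus
$\sigma_p(c_1)\prod_i\gamma_1(A_i)=p^wc_g$, as required. The formula
for the valuation follows from \eqref{eq:frob}.
\end{proof}

We write $\ov\Omega(x)$ for the class of the reduction of
$p^{-x(1)}\Omega(x)$ in $\Fb^\times$.

\subsection{A correspondence of degree $p$}\label{sub:corr}
Fix $g\in G$ with $g\ne\pm1$, and consider the primes with
$\sigma_p|_K=g$. Let $A,A'$ be $K$-varieties whose types
$\varepsilon,\varepsilon'$ satisfy
\begin{equation}\label{eq:types}
 \varepsilon(t)-\varepsilon'(t)=\delta(gt)-\delta(t).
\end{equation}
To obtain such types, take $\varepsilon(g^{-1})=\varepsilon(-1)=1$ and
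change $\varepsilon$ at $\pm1$ and $\pm g^{-1}$.

Call a sequence of quasi-isogenies $\phi=(\phi_p)$ \emph{bounded away
from $p$} if, for some fixed integer $M\ge1$, both $M\phi_p$ and
$M\phi_p^{-1}$ are integral on the prime-to-$p$ Tate modules. Examples
are $F$ and the reduction of a fixed isogeny. We shall use the
following observation.
\begin{itemize}
\item[$(*)$] Suppose $a=(a_p)$ is a sequence in $K^\times$ that is
bounded away from $p$, with $v(t(a))=0$ for all $t$ and
$a\bar a\doteq1$. Then $a$ is finite-valued.
\end{itemize}
Indeed, $Ma_p$ is an integer of $K$ with bounded conjugates. Recall
also that $K$ is its own commutant in
$\operatorname{End}(\ov A)\otimes\Q$.

\begin{Lemma}\label{lem:isog}
There are $K$-linear quasi-isogenies $\phi:\ov A\to\ov A{}'$ with the
following properties.
\begin{enumerate}
\item We have $\phi e_t=\theta_te'_t$ with $v(\theta_t)=\delta(t)$.
\item The sequence $\phi$ is bounded away from $p$ and is integral on
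the prime-to-$p$ Tate modules.
\item We have $\phi^\vee\lambda'\phi=\lambda\iota(\xi)$ with $\xi$ in a
finite subset of $K$. In particular $\theta_t\theta_{-t}\doteq1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Over a large field $\mathbb F_q$, the Frobenius endomorphisms of
$\ov A$ and $\ov A{}'$ are elements $\varpi,\varpi'$ of $K$ of absolute
value $\sqrt q$. By the Shimura--Taniyama formula, $v(t(\varpi))/v(q)$
is the average of $\varepsilon$ on the coset $\langle g\rangle t$. By
\eqref{eq:types}, $\varepsilon'$ has the same averages. So
$\varpi/\varpi'$ is a root of unity, and after enlarging $q$ it is $1$.
Tate's theorem now gives a $K$-linear isogeny $\phi$.

The identity $F\phi=\phi^{(p)}F$ and \eqref{eq:frob} give
$$
 v(\theta_{gt})-v(\theta_t)=\varepsilon(t)-\varepsilon'(t).
$$
Hence the integer $v(\theta_t)-\delta(t)$ depends only on
$\langle g\rangle t$. These cosets correspond to the primes of $K$
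above $p$. Away from $p$, the image of the Tate module of $\ov A$ is
$\mathfrak b$ times that of $\ov A{}'$, for some fractional ideal
$\mathfrak b$. Multiplying $\phi$ by an element of $K^\times$, we
arrange that (1) holds and that $\mathfrak b$ lies in a fixed set of
integral representatives of the class group. This gives (2).

The element $\xi=\lambda^{-1}\phi^\vee\lambda'\phi$ commutes with $K$
and is symmetric, so it lies in the real subfield $K^+$. The number
$t(\xi)$ is a fixed multiple of $\theta_t\theta_{-t}$. Thus $\xi$ is a
unit above $p$, and by (2) its ideal lies in a finite set. Multiplying
$\phi$ by a unit $\eta$ of $K^+$ multiplies $\xi$ by $\eta^2$. Since
the squares have finite index in the unit group, we can arrange (3).
\end{proof}

Define $y_t\in\cX$ by $y_t(r)=\delta(grg^{-1}t)$. Then $y_{-t}=-y_t$
and $y_t(1)=\delta(t)$. The $y_t$ with $t\ne\pm1$, taken up to sign,
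form a basis of $\{x\in\cX:x(1)=0\}$.

\begin{Lemma}\label{lem:ident}
Assume that $G$ is abelian, or that the Hodge conjecture holds for CM
abelian varieties. For a suitable choice of $A$ and $A'$ we have
$\theta_t\doteq\Omega(y_t)$ for all $t$.
\end{Lemma}

\begin{proof}
In each case below we apply $(*)$ to an element built from $\phi$, $F$
and fixed maps. Such an element is bounded away from $p$. Its other two
required properties are read off from the displayed formulas, using
\eqref{eq:frob}, $v(\theta_t)=\delta(t)$,
$\theta_t\theta_{-t}\doteq1$ and $\gamma_t\gamma_{-t}\doteq p$.

Suppose first that $G$ is abelian, so that $y_t(r)=\delta(rt)$. Then
$A^{\sigma_p}$ and $A(g)$ have the same type. Compose $F$ with a fixed
$K$-linear isogeny between them. This gives an endomorphism $\Pi$ of
$\ov A$ with
$$
 \Pi\iota(a)=\iota(ga)\Pi,\qquad \Pi e_{gt}\doteq\gamma_t(A)e_t.
$$
Define $\Pi'$ in the same way.

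\emph{Case 1: $G$ is abelian and $-1\in\langle g\rangle$.} We have
$\Pi'\phi=\phi\iota(a)\Pi$ for some $a\in K^\times$. Applying this to
$e_{gt}$ gives
$$
 \theta_{gt}\gamma_t(A')\doteq t(a)\,\theta_t\gamma_t(A).
$$
By \eqref{eq:types} and $(*)$, $a$ is finite-valued. Since
$x_{A,t}-x_{A',t}=y_{gt}-y_t$, the classes
$\rho_t=\theta_t/\Omega(y_t)$ satisfy $\rho_{gt}=\rho_t$. Hence
$\rho_t=\rho_{-t}=\rho_t^{-1}$, and so $\rho_t=1$.

\emph{Case 2: $G$ is abelian and $-1\notin\langle g\rangle$.} There is
a $K$-variety $A_0$ whose type $\varepsilon_0$ is $g$-invariant and
vanishes at $1$. Take $A$ of type $\varepsilon_0(t)+\delta(gt)$ and
$A'=A(g)$, with $e'_{gt}=e_t$. Then \eqref{eq:types} holds. As a
quasi-endomorphism of $\ov A$, the map $\phi$ equals $\iota(a)\Pi$ for
some $a\in K^\times$. Also $A_0^{\sigma_p}$ is $K$-linearly isogenous
to $A_0$. Composing $F$ with a fixed such isogeny gives an element of
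$K^\times$, which we write as $g^{-1}(a_0)$. Thus
$$
 \theta_{gt}\doteq t(a)\gamma_t(A),\qquad t(a_0)\doteq\gamma_t(A_0).
$$
By $(*)$, $aa_0$ is finite-valued. Therefore
$\theta_{gt}\doteq\gamma_t(A)/\gamma_t(A_0)\doteq\Omega(y_{gt})$.

\emph{Case 3: the Hodge conjecture holds.} Choose $A_1,A_2$ with
$\varepsilon_{A_1}(t)-\varepsilon_{A_2}(t)=\delta(gt)$. Put
$$
 Y=A'\times A_1\times A_2^{\sigma_p},\qquad
 Y'=A\times A_1^{\sigma_p}\times A_2.
$$
Let $\Lambda\subset H_3(Y,\Q)$ and $\Lambda'\subset H_3(Y',\Q)$ be the
tensor products over $K$ of the first homology groups of the factors.
By \eqref{eq:types} the types have the same sum on both sides. So there
is a $K$-linear Hodge isomorphism $\Lambda'\to\Lambda$, and its
extension by zero is induced by an algebraic cycle. Reduce this cycle
and compose it with $\phi^{-1}\times F\times F^{-1}$. We get an
algebraic self-correspondence $\alpha$ of $\ov Y$ that acts
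$K$-linearly on each realization of $\Lambda$.

For $b\in K$, the trace of $b\alpha$ is an intersection number up to
sign. It is therefore rational, and is the same in $\ell$-adic and in
crystalline homology \cite{KM,GM}. Hence $\alpha$ acts in all
realizations by a single element $a\in K^\times$, and
$$
 (gt)(a)\doteq\frac{\gamma_t(A_1)}{\gamma_t(A_2)\,\theta_{gt}}.
$$
By $(*)$, $a$ is finite-valued. As $x_{A_1,t}-x_{A_2,t}=y_{gt}$, the
lemma follows.
\end{proof}

\subsection{Universal vector extensions}\label{sub:uve}
Let $B$ be an abelian variety of dimension $k$ over a field, and let
$\pi:E(B)\to B$ be its universal vector extension \cite{MM}. This
construction is functorial and commutes with base change, and
$\Lie E(B)=V(B)$. Let $\cP_d\subset\pi_*\cO_{E(B)}$ be the sheaf of
functions of degree at most $d$ on the fibres. It is preserved by
translations, by invariant vector fields, and by pullback along
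homomorphisms of abelian varieties. We have
$$
 \cP_d=\operatorname{Sym}^d\cP_1,\qquad
 \cP_d/\cP_{d-1}=\operatorname{Sym}^dH^1(B,\cO_B)\otimes\cO_B,
$$
and the connecting map $H^0(\cP_1/\cO_B)\to H^1(\cO_B)$ is bijective.
In particular, for any line bundle $\mathcal N$,
\begin{equation}\label{eq:dim}
 h^0(\mathcal N\otimes\cP_d)\le\binom{d+k}{k}h^0(\mathcal N).
\end{equation}

Let $A$ be a $K$-variety and let $\partial_t$ be the invariant vector
field on $E(A)$ given by $e_t$. We fix a trivialization of $\cL$ near
$0$, and use it to regard sections as functions.

\begin{Lemma}\label{lem:sections}
There are a number field $L$, an integer $N_0$, and linearly
independent sections $f_\alpha\in H^0(\cL\otimes\cP_{|\alpha|})$,
$\alpha\in\Z_{\ge0}^n$, defined over $\cO_L[1/N_0]$, with the following
property. For $T\ge2$ and $|\alpha|,|\beta|\le T$, the numbers
$\partial^\beta f_\alpha(0)$ have a common denominator $N_0^{O(T)}$,
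and their conjugates have absolute value at most $T^{O(T)}$.
\end{Lemma}

\begin{proof}
Let $g_{ij}$ be transition functions for $\cL$, and let
$\varepsilon_A(t)=1$. The cocycle $\partial_tg_{ij}/g_{ij}$ becomes a
coboundary $\eta_{t,j}-\eta_{t,i}$ in $\cP_1$. The local operators
$\partial_t+\eta_{t,i}$ glue to an operator
$\nabla_t:\cL\otimes\cP_d\to\cL\otimes\cP_{d+1}$. On graded pieces,
$\nabla_t$ is, up to sign, multiplication by the class of this cocycle
in $H^1(A,\cO_A)$. These $n$ classes form a basis, because $\cL$ is
ample. Fix a nonzero section $f_0$ of $\cL$ and an order on the
$\nabla_t$, and put $f_\alpha=\nabla^\alpha f_0$. The leading terms
show that the $f_\alpha$ are linearly independent.

Spread these data out over some $\cO_L[1/N_0]$. Then $f_0$ and the
local functions $\eta_t$ lie in the coordinate ring of an affine
neighbourhood of the zero section. This ring is finitely generated and
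stable under the $\partial_t$. Write its elements as polynomials in
fixed generators. Each of the at most $2T$ operators that we apply
raises the degree by $O(1)$. It multiplies the sum of the absolute
values of the coefficients by $O(T)$, and the denominator by a fixed
power of $N_0$. The bounds follow.
\end{proof}

\subsection{The main theorem}

\begin{Theorem}\label{thm:2}
Assume that $G$ is abelian, or that the Hodge conjecture holds for CM
abelian varieties. Let $x_1,\dots,x_j\in\cX$ be linearly independent
with $x_i(1)=0$. Let $z_i(p)\in\Fb^\times$ be sequences in the classes
$\ov\Omega(x_i)$. Let $P$ be a nonzero polynomial with integer
coefficients of absolute value at most $X$. Then
$$
 \#\bigl\{p\le X:\ \sigma_p|_K\ne\pm1,\
 P(z_1(p),\dots,z_j(p))=0\bigr\}=O(X^{1-1/n}).
$$
The implied constant depends on $P$ only through its degree.
\end{Theorem}

A proof of the Hodge conjecture for CM abelian varieties is announced
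in \cite{OpenAI-Hodge}. The conjecture enters only in Case~3 of
Lemma~\ref{lem:ident}. Theorem~\ref{thm:1} and its corollaries do not
depend on it.

\section{Proof of the main theorem (Theorem \ref{thm:2})}
\label{sec:proof2}

Fix $g\ne\pm1$; in particular $n\ge2$. Let $A,A'$ be as in
Lemma~\ref{lem:ident}, and put
$$
 J=A\times A',\qquad \cG=E(J)=E(A)\times E(A'),\qquad
 \mathcal N=\cL\boxtimes\cL'.
$$
For a tuple $\tau=(\tau_t)_{t\ne\pm1}$ of nonzero scalars, let
$W_\tau\subset\Lie\cG$ be spanned by the $2n$ vectors
\begin{equation}\label{eq:W}
 w_1=e_1,\qquad w_{-1}=e'_{-1},\qquad
 w_t=e_t+\tau_te'_t\quad(t\ne\pm1).
\end{equation}
We identify these vectors with invariant vector fields. The first two
lemmas are over $\Qb$.

\begin{Lemma}\label{lem:stable}
Let $H\ne\cG$ be a connected algebraic subgroup. Let $k$ be the
dimension of the kernel of $H\to J$, and let $s$ be the codimension of
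$W_\tau\cap\Lie H$ in $W_\tau$. Then $s\ge1$ and $s+k\ge2n$.
\end{Lemma}

\begin{proof}
The space $W=W_\tau$ is stable under $K$. Since
$\varepsilon\ne\varepsilon'$, the only $\cO_K$-stable abelian
subvarieties of $J$ are $0$, $A$, $A'$ and $J$.

For an abelian subvariety $C$ of $J$, put
$\mu(C)=\dim(W\cap V(C))-\dim C$. Then
$$
 \mu(C_1+C_2)+\mu((C_1\cap C_2)^0)\ge\mu(C_1)+\mu(C_2).
$$
So there is a unique largest $C$ at which $\mu$ is maximal. It is
$\cO_K$-stable, because $\mu(aC)=\mu(C)$ for $a\ne0$. The values of
$\mu$ on $0,A,A',J$ are $0,1-n,1-n,0$. Hence $\mu\le0$ everywhere.

Now let $C$ be the image of $H$. As $H$ is a vector extension of $C$,
it contains $E(C)$, with codimension $k-\dim C$. Therefore
$\dim(W\cap\Lie H)\le\mu(C)+k\le k$, which says that $s+k\ge2n$. It
also follows that $C\ne J$.

The smallest abelian subvariety whose Lie algebra contains the image of
$W$ is $\cO_K$-stable. By \eqref{eq:types}, $w_{g^{-1}}$ has nonzero
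image in $\Lie A$, and $w_{-g^{-1}}$ has nonzero image in $\Lie A'$.
So this subvariety is $J$. Thus $W\not\subset\Lie H$, and $s\ge1$.
\end{proof}

In the following zero estimate, the line bundle on $J$ stays fixed
while the degree on the fibres grows.

\begin{Lemma}\label{lem:zero}
There is an integer $c_1$, independent of $\tau$ and of $D\ge1$, with
the following property. If $0\ne f\in H^0(J,\mathcal N\otimes\cP_D)$,
then $w^\beta f(0)\ne0$ for some $\beta$ with $|\beta|\le c_1D$.
\end{Lemma}

\begin{proof}
Compactify $\cG$ by
$\ov\cG=\operatorname{Proj}\operatorname{Sym}\cP_1$, and put
$\cH=\cO(D)\otimes\pi^*\mathcal N^2$. The bundle $\cP_1$ has rank
$2n+1$ and is an extension of trivial bundles. So $\cO(1)$ is nef and
relatively ample, and its $(2n+1)$st power is numerically zero. It
follows that $\cH$ is ample and that
$\deg_\cH\ov\cG\le c_0D^{2n}$ for a constant $c_0$. For $H$ and $k$ as
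in Lemma~\ref{lem:stable} we have $\deg_\cH\ov H\ge D^k$. Indeed, all
terms in the binomial expansion of this degree are nonnegative, and the
coefficient of $D^k$ is a positive integer.

Let $I_l$ be the ideal sheaf on $\cG$ generated locally by the
$w^\beta f$ with $|\beta|\le l$. We claim that every translate of $I_l$
is generated by global sections of $\cH$. For
$\vartheta\in H^0(\mathcal N)$ consider
$$
 f(x+z)\,\vartheta(\pi x-\pi z).
$$
By the theorem of the square this is, locally in $z$, a regular
function of $z$ with values in $H^0(\mathcal N^2\otimes\cP_D)$. Take
its derivatives in $z$ along $W_\tau$ of order at most $l$ at a point
$z_0$. Since $\mathcal N$ is globally generated, Leibniz's rule shows
that these sections generate the translate of $I_l$ by $z_0$. This
proves the claim.

Suppose that $w^\beta f(0)=0$ for $|\beta|\le4nS$. Let $Z_i$ be the
zero set of $I_{iS}$. Then
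$\cG\ne Z_0\supset\dots\supset Z_{4n}\ni0$. Since $\dim\cG=4n$, there
is an $i<4n$ such that some component $Y$ of $Z_i$ of maximal dimension
lies in $Z_{i+1}$. Let $I$ be the sum of the translates of $I_{iS}$ by
the points of $Y$. Its zero set is $\{x:x+Y\subset Z_i\}$, a finite
union of cosets of the stabilizer of $Y$. So the identity component $H$
of this stabilizer is a component of the zero set of $I$, and
$H\ne\cG$.

Let $s,k$ be as in Lemma~\ref{lem:stable}. Since $H+Y\subset Z_{i+1}$,
the derivatives along $W_\tau$ of order at most $S$ of any section of
$I$ vanish on $H$. Take Taylor expansions in $s$ directions of $W_\tau$
that are independent modulo $\Lie H$. This maps $\cO_{\cG,H}/I$ onto
the ring $\Qb(H)[\zeta_1,\dots,\zeta_s]/(\zeta)^{S+1}$. Hence the
length $\ell$ of $\cO_{\cG,H}/I$ is at least $\binom{S+s}{s}$.

On the other hand, $\ell\deg_\cH\ov H\le\deg_\cH\ov\cG$. To see this,
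cut $\ov\cG$ successively by $\operatorname{codim}H$ general members of
the linear system that generates $I$. Before each cut, discard the
components that lie in the base locus. This only lowers the degree, and
no discarded component contains $H$. The chosen members form a regular
sequence in the regular local ring $\cO_{\cG,H}$. So the final cycle
contains $\ov H$ with multiplicity at least $\ell$.

We have shown that $S^sD^k\le(2n)!\,c_0D^{2n}$. If $S=cD$ with an
integer $c>(2n)!\,c_0$, this contradicts Lemma~\ref{lem:stable}. So we
may take $c_1=4nc$.
\end{proof}

The next lemma counts the primes at which a matrix loses rank. The
\emph{size} of a polynomial over a number field means the largest
absolute value of a conjugate of a coefficient.

\begin{Lemma}\label{lem:count}
Fix a number field $L$, an integer $\nu\ge1$ and a constant $c$. Let
$T\ge2$. Let $\cM$ be a matrix over $\cO_L[u_1,\dots,u_\nu]$ with
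$R\le T^c$ columns, whose entries have degree at most $cT$ and size at
most $T^{cT}$. Suppose that $\cM$ has rank $R$ at every point of
$(\Qb^\times)^\nu$. Let $Q\ne0$ be a polynomial over $\cO_L$ of degree
at most $c$ and size at most $T^c$. Let $\mathcal S$ be a finite set of
primes such that, for each $p\in\mathcal S$, some point
$u(p)\in(\Fb^\times)^\nu$ satisfies
$$
 Q(u(p))=0,\qquad \operatorname{rank}\cM(u(p))\le R/2.
$$
Then $\sum_{p\in\mathcal S}\log p=O(T^\nu\log T)$.
\end{Lemma}

\begin{proof}
Let $h$ be the Faltings height of cycles on $\mathbb P^\nu_{\cO_L}$ for
the Fubini--Study metric. We use three of its properties
\cite[\S3]{BGS}. It is nonnegative on effective cycles. A subvariety of
the fibre over $\mathfrak p$ has height equal to its degree times
$\log\mathrm N\mathfrak p$. If $Y$ is integral and horizontal, and
$\Delta$ is a form of degree $e$ that does not vanish on $Y$, then
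\begin{equation}\label{eq:height}
 h(\operatorname{div}\Delta|_Y)\le e\,h(Y)
 +[L:\Q]\deg(Y_L)\log\sup\|\Delta\|.
\end{equation}

Let $\mathfrak m_p$ be the closed point defined by $u(p)$. For an
effective cycle $Y$ put
$$
 m(Y)=\sum_{p\in\mathcal S}
 \operatorname{mult}_{\mathfrak m_p}(Y)\log p,
$$
where $\operatorname{mult}$ is the Hilbert--Samuel multiplicity,
extended linearly. We prove by induction on the absolute dimension $i$
of $Y$ that
\begin{equation}\label{eq:induction}
 m(Y)\ll T^i\bigl(h(Y)+\deg(Y_L)\log T\bigr).
\end{equation}
We may assume that $Y$ is integral. If $Y$ is vertical, it contains at
most one of the points $\mathfrak m_p$. Its multiplicity there is at
most its degree, so $m(Y)\le h(Y)$. This includes the case $i=0$.

Let $Y$ be horizontal with $m(Y)\ne0$. Then $Y_L$ meets the torus, so
some $R\times R$ minor $\Delta$ of $\cM$ does not vanish on $Y$. After
homogenizing, $\Delta$ has degree $O(RT)$, and
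$\log\sup\|\Delta\|\le O(RT\log T)$. By column operations over the
local ring at $\mathfrak m_p$, we can make at least $R/2$ columns of
$\cM$ vanish modulo $\mathfrak m_p$. So $\Delta$ lies in
$\mathfrak m_p^{\lceil R/2\rceil}$. By
\cite[Theorems 14.7 and 14.9]{Matsumura}, cutting by $\Delta$
multiplies the multiplicity at $\mathfrak m_p$ by at least $R/2$. With
the induction hypothesis and \eqref{eq:height}, this gives
$$
 \frac R2\,m(Y)\le m(\operatorname{div}\Delta|_Y)
 \ll T^{i-1}\cdot RT\bigl(h(Y)+\deg(Y_L)\log T\bigr).
$$
This proves \eqref{eq:induction}.

Finally take for $Y$ the divisor of $Q$. It has absolute dimension
$\nu$, degree $O(1)$ and height $O(\log T)$, and it contains every
$\mathfrak m_p$.
\end{proof}

We now prove Theorem~\ref{thm:2}. Let $\mathcal S$ be the set of large
primes $p\le X$ with $\sigma_p|_K=g$ and $P(z_1(p),\dots,z_j(p))=0$.

\medskip
\noindent\emph{Coordinates.} Choose a set $\Sigma$ of representatives
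for the $n-1$ pairs $\{t,-t\}$ with $t\ne\pm1$. Write
$x_i=\sum_{t\in\Sigma}(m_{it}/m)y_t$ with integers $m_{it}$ and $m>0$.
For $t\in\Sigma$, let $u_t(p)\in\Fb^\times$ be an $m$th root of the
reduction $\ov\theta_t$. By Lemma~\ref{lem:ident},
$$
 \ov\theta_t=u_t(p)^m,\qquad \ov\theta_{-t}=\kappa_tu_t(p)^{-m},\qquad
 z_i(p)=\kappa'_i\prod_{t\in\Sigma}u_t(p)^{m_{it}},
$$
where $\kappa_t,\kappa'_i$ come from a finite subset of $\Qb^\times$
that does not depend on $P$. After splitting $\mathcal S$ into a
bounded number of parts, we may assume that these constants are fixed.
Substitute the last formula into $P$ and clear denominators. We obtain
a polynomial $Q(u)$ of bounded degree and size $O(X)$ that vanishes at
every $u(p)$. It is nonzero because the $x_i$ are linearly independent.

\medskip
\noindent\emph{The matrix.} Let $d\ge1$ and $T=2c_1d$. Take the
sections of Lemma~\ref{lem:sections} for $A$ and $A'$. In \eqref{eq:W}
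put $\tau_t=u_t^m$ and $\tau_{-t}=\kappa_tu_t^{-m}$ for $t\in\Sigma$.
Form the matrix
$$
 \cM(u)=\bigl(w^\beta(f_\alpha\otimes f'_{\alpha'})(0)\bigr),
$$
with rows indexed by $|\beta|\le T$ and columns indexed by
$|\alpha|,|\alpha'|\le d$. It has $R=\binom{d+n}{n}^2$ columns. By
Lemma~\ref{lem:zero} with $D=2d$, its rank is $R$ at every point of
$(\Qb^\times)^{n-1}$. Enlarge $L$ and $N_0$ to accommodate the fixed
constants, and multiply $\cM$ by a power $(N_0\prod u_t)^{O(T)}$. By
Lemma~\ref{lem:sections}, the entries become polynomials over $\cO_L$
of degree $O(T)$ and size $T^{O(T)}$.

\medskip
\noindent\emph{The rank modulo $p$.} Let $p\in\mathcal S$. By
Lemma~\ref{lem:isog}(1), the Dieudonn\'e module
$D(\ov A)\cap\phi^{-1}D(\ov A{}')$ has the basis consisting of
$pe_{-1}$ and the $e_t$ with $t\ne-1$. It has colength one in
$D(\ov A)$, so it defines an isogeny $\psi:B\to\ov A$ of degree $p$.
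The map $\psi'=\phi\psi$ is integral at $p$ by construction, and away
from $p$ by Lemma~\ref{lem:isog}(2). So $\psi'$ is an isogeny. The
ample bundle $\mathcal N_B=\psi^*\cL\otimes\psi'^*\cL'$ has
polarization $\psi^\vee\lambda\iota(1+\xi)\psi$. Hence
$$
 h^0(\mathcal N_B)=p\,h^0(\cL)\,|\mathrm N_{K^+/\Q}(1+\xi)|=O(p).
$$

We have $\Lie E(B)=D(B)/pD(B)$. Consider the homomorphism
$E(B)\to E(\ov A)\times E(\ov A{}')$ induced by $(\psi,\psi')$. Its
differential sends $e_1$ to $e_1$, and $pe_{-1}$ to a nonzero multiple
of $e'_{-1}$. For $t\ne\pm1$ it sends $e_t$ to $e_t+\ov\theta_te'_t$.
Thus, at $u=u(p)$, each $w_t$ is the image of an invariant vector field
on $E(B)$. Each column of $\cM(u(p))$ is therefore the image, under one
linear map, of the pullback of $f_\alpha\otimes f'_{\alpha'}$ to
$E(B)$. These pullbacks lie in $H^0(B,\mathcal N_B\otimes\cP_{2d})$. By
\eqref{eq:dim},
$$
 \operatorname{rank}\cM(u(p))\le\binom{2d+n}{n}h^0(\mathcal N_B)
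 \ll Xd^n\ll Xd^{-n}R.
$$

\medskip
\noindent\emph{Conclusion.} Take $d=\lceil c_2X^{1/n}\rceil$ with $c_2$
so large that this rank is at most $R/2$. Lemma~\ref{lem:count}, with
$\nu=n-1$, gives
$$
 \sum_{p\in\mathcal S}\log p\ll T^{n-1}\log T\ll X^{1-1/n}\log X.
$$
So $\mathcal S$ contains $O(X^{1-1/n})$ primes greater than $\sqrt X$.
The others number at most $\sqrt X\le X^{1-1/n}$. Summing over $g$
proves Theorem~\ref{thm:2}. \qed

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

Take $K=\Q(\zeta_N)$, so that $G=(\Z/N)^\times$ and $\sigma_p|_K$ is
the class of $p$. It remains to express $\ov\Omega$ through factorials.
The following lemma is a weak form of the formulas in \cite{Coleman},
and we include its short proof.

\begin{Lemma}\label{lem:fermat}
For $0<k<N$ we have $\ov\Omega(b_k)\doteq\FL{kp/N}!^{\,-1}$.
\end{Lemma}

\begin{proof}
On the curve $x^N+y^N=1$, consider the differentials
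$$
 \omega_{a,b}=x^{a-1}y^{b-N}dx,\qquad 0<a,b<N,\quad a+b\ne N.
$$
They form an eigenbasis of de Rham cohomology, and $\omega_{a,b}$ is
holomorphic exactly when $a+b<N$. Let $1\le k\le N-2$. The classes
$\omega_{tk,t}$, $t\in G$, with indices reduced modulo $N$, span the
cohomology of a factor $J_k$ of the Jacobian. It is a $K$-variety, and
$$
 x_{J_k,1}=b_{k+1}-b_k-b_1.
$$

Put $i=\FL{kp/N}$ and $l=\FL{p/N}$. Then
$$
 \omega_{pk,p}=(x^ky^{1-N})^p\,x^{-Ni}(1-x^N)^{p-1-l}\,\frac{dx}x.
$$
The Cartier operator therefore sends $\omega_{pk,p}$ to
$$
 (-1)^i\binom{p-1-l}{i}\omega_{k,1}=\binom{i+l}{i}\omega_{k,1}.
$$
On de Rham cohomology, the Cartier operator is the reduction of $p$
times the inverse of Frobenius. Hence
$p/\gamma_1(J_k)\equiv\binom{i+l}{i}$. The integer $\FL{(k+1)p/N}$ is
$i+l$ or $i+l+1$. It is congruent to $-\langle(k+1)p/N\rangle$, which
is finite-valued. Thus
$$
 \ov\Omega(b_{k+1}-b_k-b_1)\doteq
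 \frac{\FL{kp/N}!\,\FL{p/N}!}{\FL{(k+1)p/N}!}.
$$
So the classes $q_k=\FL{kp/N}!\;\ov\Omega(b_k)$ satisfy
$q_{k+1}=q_kq_1$, that is, $q_k=q_1^k$. Wilson's theorem and
$b_1+b_{N-1}=0$ give $q_1q_{N-1}=1$. Hence $q_1^N=1$, and every $q_k$
is trivial.
\end{proof}

By Lemma~\ref{lem:fermat}, the sequence $F_{\mathbf m}(p)$ lies in the
class $\ov\Omega(-b_{\mathbf m})$. The estimate in
Theorem~\ref{thm:1} is therefore Theorem~\ref{thm:2} with
$x_i=-b_{\mathbf m_i}$.

For the density statement, replace $N$ by a multiple $N'=lN$ and each
index $k$ by $lk$. The products $F_{\mathbf m_i}(p)$ do not change. The
functions $b_{\mathbf m_i}$ are pulled back to $(\Z/N')^\times$, so
they remain independent and still vanish at $1$. By the estimate just
proved, the primes $p\not\equiv\pm1\pmod{N'}$ that satisfy
\eqref{eq:cong} have density zero. The remaining primes have density
$2/\varphi(N')$, which can be made arbitrarily small. This proves
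Theorem~\ref{thm:1}. \qed

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The monomial in the $G_p(k_i/N)$ with exponent vector $\mathbf m$ has
valuation $b_{\mathbf m}(1)$. Let $P_0$ be the sum of the terms of $P$
for which this number is smallest. Any two exponent vectors in $P_0$
differ by a balanced vector. Choose a basis
$\mathbf m_1,\dots,\mathbf m_{n-1}$ of the balanced vectors supported
on $k_1,\dots,k_n$. If $P$ vanishes, divide the equation by a monomial
of $P_0$ and reduce it. By \eqref{eq:gamma}, one of finitely many
nonzero Laurent polynomials vanishes at $(F_{\mathbf m_i}(p))_i$ modulo
$p$. Now apply Theorem~\ref{thm:1}.
\end{proof}

The same basis gives the last assertion of Remark~\ref{rem:open}. The
common zeros of two coprime polynomials in $\mathbb G_m^n$ have
dimension at most $n-2$. Their image in $\mathbb G_m^{n-1}$ under the
monomials $\mathbf m_i$ therefore lies in a hypersurface over $\Q$.
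This remains true modulo all large $p$, and Theorem~\ref{thm:1}
applies.

\begin{proof}[Proof of Corollary \ref{cor:CS}]
Let $N$ be a common multiple of the $|d_i|$. The class number formula
gives
$$
 \sum_{0<k<|d|}\chi_d(k)\Bigl(\langle kr/|d|\rangle-\frac12\Bigr)
 =-\frac{2h_d}{w_d}\chi_d(r).
$$
By \eqref{eq:gamma}, it follows that
$\Omega_{d,p}^e\equiv\pm F_{\mathbf m}(p)$ with
$b_{\mathbf m}=e\chi_d/2$. The quotients
$\Omega_{d_i,p}^e/\Omega_{d_1,p}^e$ with $i\ge2$ thus correspond to the
functions $e(\chi_{d_i}-\chi_{d_1})/2$. These are linearly independent
and vanish at $1$. Apply Theorem~\ref{thm:1} to the dehomogenization of
$P$, once for each choice of signs.
\end{proof}

\end{document}
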